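\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}^{\times}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ht}{Ht}
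\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{cov}

\title{A power saving in the count of 5-isogenies of elliptic curves over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arango-Pi\~neros, Han, Padurariu and Park counted the rational $5$-isogenies of naive height at most $H$ with error $O(H^{1/6}(\log H)^{-c})$, and predicted the error $O(H^{1/12+\eps})$. We prove that the error is $O(H^{5/48+\eps})$ for all $H$, and that the predicted bound holds in mean square, hence for almost all $H$. We also correct the leading constant. The results are unconditional.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setup: isogenies ordered by height}
Every elliptic curve $E/\Q$ has exactly one model $E_{A,B}\colon y^2=x^3+Ax+B$ with $A,B\in\Z$ that is \emph{minimal}, meaning that there is no prime $p$ with $p^4\mid A$ and $p^6\mid B$. Put $\Ht(E)=\max(4|A|^3,27B^2)$. Let $N_m(H)$ be the number of $\Q$-isomorphism classes of pairs $(E,C)$ with $\Ht(E)\le H$, where $C$ is a Galois stable cyclic subgroup of order $m$.

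Asymptotic formulas for $N_m(H)$ are known whenever $X_0(m)$ has genus zero, and Darda--Han \cite{DH} have compared them with the Batyrev--Manin conjecture for stacks. For many levels the error term saves a power of $H$; see Molnar--Voight \cite{MV} and Molnar \cite{Mo}. The last level to be treated was $m=5$. Boggess--Sankar \cite{BS} found the order of magnitude $H^{1/6}(\log H)^2$, and Arango-Pi\~neros, Han, Padurariu and Park \cite[Theorem 1.1]{AHPP} obtained a formula
\begin{equation}\label{eq:formula}
N_5(H)=C_5H^{1/6}(\log H)^2+C_5'H^{1/6}\log H+C_5''H^{1/6}+\Delta_5(H)
\end{equation}
with $\Delta_5(H)\ll H^{1/6}(\log H)^{-c}$ for some $c\in(0,1)$. They predict that $\Delta_5(H)\ll H^{1/12+\eps}$ \cite[Remark 1.2]{AHPP}. We know of no earlier power saving at this level.

\subsection{Results}
Define
\[
Q_0=x^2+y^2,\qquad Q_1=x^2-6xy+4y^2,\qquad Q_2=x^2-9xy+19y^2,
\]
\[
F(\theta)=108^{1/6}\max\bigl(|Q_1(\cos\theta,\sin\theta)|^{1/2},\ |Q_2(\cos\theta,\sin\theta)|^{1/3}\bigr).
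\]

\begin{theorem}\label{thm:main}
There are real constants $C_5,C_5',C_5''$ such that, for every $\eps>0$ and all $H,Y\ge2$, the remainder in \eqref{eq:formula} satisfies
\[
\Delta_5(H)\ll_\eps H^{5/48+\eps}
\qquad\text{and}\qquad
\Bigl(\frac1Y\int_Y^{2Y}\Delta_5(H)^2\dd H\Bigr)^{1/2}\ll_\eps Y^{1/12+\eps}.
\]
The leading constant is
\begin{equation}\label{eq:C5}
C_5=\frac{11g_1}{1920\pi}\int_0^{2\pi}\frac{\dd\theta}{F(\theta)},
\qquad
g_1=\frac{48}{\pi^4}\prod_{p\equiv1\bmod4}\Bigl(1-\frac4{(p+1)^2}\Bigr).
\end{equation}
\end{theorem}

Chebyshev's inequality gives the prediction for almost all heights.

\begin{corollary}
For $0<\delta<1/2$, the set of $H\in[2,Y]$ with $|\Delta_5(H)|>H^{1/12+\delta}$ has measure $O_{\delta,\eps}(Y^{1-2\delta+\eps})$.
\end{corollary}

\begin{remark}
We do not prove the predicted bound for every $H$. Theorem \ref{thm:main} lowers the pointwise exponent from $8/48$ to $5/48$, and the prediction is $4/48$.
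\end{remark}

\begin{remark}
The value $C_5\approx0.0014757$ in \eqref{eq:C5} is $176/41$ times the value stated in the arXiv version of \cite{AHPP}. In Section \ref{sec:constant} we check our value against the local computations of that paper.
\end{remark}

\subsection{Sketch of the proof}
Put $X=H^{1/6}$. There are four steps.
\begin{enumerate}
\item In Section \ref{sec:param} we reduce to counting points of $\Z\times\Z[i]^2$ below a piecewise smooth hypersurface. Quadratic twists are separated off as in \cite{MV}.
\item In Section \ref{sec:ms} we expand the height zeta function in Hecke characters. This follows \cite{AHPP}, where the idea is attributed to Lemke Oliver. Averaging over the characters gives the mean square bound. It also shows that the frequencies of size $T$ contribute $O(X^{1/2}T^{1/2+\eps})$, which alone would give $\Delta_5(H)\ll H^{1/9+\eps}$.
\item In Section \ref{sec:geom} we prove the \emph{Main geometric lemma}. It controls the average number of points of a varying lattice in $\R^{10}$ near a varying subspace. We use the divisor bound and the non-divergence method of Eskin--Margulis--Mozes \cite{EMM}, in the form developed by Buterus--G\"otze--Hille--Margulis \cite{BGHM}.
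\item In Section \ref{sec:proof} we cut the hypersurface into caps on which the phase is essentially quadratic. As in G\"otze \cite{Go} and in \cite{BGHM}, each quadratic sum is bounded by a lattice point count. Step (3) then gives square-root cancellation on an average cap, and improves $T^{1/2}$ to $T^{1/3}$.
\end{enumerate}
We write $\e(x)=e^{2\pi ix}$, and $\mathrm{d}^\times$ for multiplicative Haar measure. The small number $\eps>0$ may change from line to line, and implied constants may depend on it.

\section{Parametrizing 5-isogenies by Gaussian integers}\label{sec:param}

\subsection{The parametrization}
Call $z=x+iy\in\Z[i]$ \emph{primitive} if $\gcd(x,y)=1$. For such $z$ put
\[
c(z)=5^{-\delta(z)}\prod_p p^{\lceil \ord_p(x^2+y^2)/2\rceil},
\]
where $\delta(z)=1$ if $\ord_{2-i}(z)$ is odd and at least $3$, and $\delta(z)=0$ otherwise. Let $N^*(X)$ count the pairs $(r,z)$ with $r\ge1$ square free, $z$ primitive, and $r\,c(z)F(\arg z)\le X$.

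\begin{lemma}\label{lem:param}
There is a constant $c_0$ such that $N_5(X^6)=N^*(X)-c_0X+O(X^{1/2})$.
\end{lemma}

\begin{proof}
The curve $X_0(5)$ has a classical rational coordinate $t$, with cusps $t=0,\infty$, in which $j=(t^2+10t+5)^3/t$. Write $t=(2x-11y)/y$ with $z=x+iy$ primitive. This determines $z$ up to sign, and the cusps are $z=\pm1,\pm(11+2i)$. Set
\[
A=-3Q_0Q_1,\qquad B=2Q_0^2Q_2.
\]
The identities $4Q_1=y^2(t^2+10t+5)$ and $Q_1^3-Q_0Q_2^2=27y^5(2x-11y)$ show that $E_{A,B}$ has invariant $j$ away from the cusps. As $AB\ne0$, we have $j\ne0,1728$. Hence the classes $(E,C)$ above $t$ are the quadratic twists of one pair, and these twists are pairwise non-isomorphic.

Let $m$ be the largest integer with $m^2\mid A$ and $m^3\mid B$. The minimal models of the twists have coefficients $(r^2A/m^2,r^3B/m^3)$, with $r$ square free of either sign. Their heights are $(|r|F(\arg z)Q_0/m)^6$. We claim that $Q_0/m=c(z)$.

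We have $Q_1-Q_2=3y(x-5y)$, $Q_1(1,0)=1$, $Q_1(5,1)=-1$, and $Q_1\equiv Q_0\not\equiv0\bmod3$. So $\gcd(Q_1,Q_2)=1$ and $\ord_3A=1$, and every prime factor of $m$ divides $Q_0$. If $2\mid Q_0$, then $\ord_2Q_0=\ord_2A=1$ and $m$ is odd.

Let $p$ be odd with $v=\ord_pQ_0\ge1$. Then $x\equiv\iota y\bmod p$ with $\iota^2\equiv-1$, and $Q_1\equiv3(1-2\iota)y^2$. If this is a unit, then $\ord_pm=\lfloor v/2\rfloor$. Otherwise $p=5$ and $x\equiv3y\bmod5$, that is, $(2-i)\mid z$. In this case $Q_1=(x-3y)^2-5y^2$ has valuation $1$ and $Q_2$ is a unit, so
\[
\ord_5m=\min\bigl(\lfloor(v+1)/2\rfloor,\lfloor2v/3\rfloor\bigr)=\lfloor v/2\rfloor+\delta(z).
\]
This proves the claim. The two signs of $z$ account for the two signs of $r$. The four cuspidal $z$ contribute $c_0X+O(X^{1/2})$ to $N^*(X)$, by the usual count of square free integers.
\end{proof}

\subsection{Removing the arithmetic conditions}
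Let $\A=\R\times\C\times\C$, with coordinates indexed by $0,1,2$ and coordinatewise multiplication. Put
\[
\LL=\Z\times\Z[i]\times\Z[i],\qquad \G=\R_{>0}\times\C^\times\times\C^\times.
\]
Given an angle $\psi$, define for $x\in\G$
\[
\theta(x)=\psi+2\arg x_1+\arg x_2,\qquad h(x)=x_0|x_1|^2|x_2|^2F(\theta(x)),
\]
and let $M(X,\psi)=\#\{n\in\LL\cap\G:h(n)\le X\}$. For $k\in4\Z$, let $L_k(s)$ be the $L$-function of the Hecke character $(\beta)\mapsto e^{ik\arg\beta}$ of $\Q(i)$.

\begin{lemma}\label{lem:sieve}
There are integers $g^{(\nu)}$, positive integers $n_\nu$ and angles $\psi_\nu$ such that
\[
N^*(X)=\frac14\sum_\nu g^{(\nu)}M(X/n_\nu,\psi_\nu),
\qquad\sum_\nu|g^{(\nu)}|\,n_\nu^{-\sigma}<\infty\quad(\sigma>1/2).
\]
\end{lemma}

\begin{proof}
Let $D_k(s)=\sum_{r,z}e^{ik\arg z}(r\,c(z))^{-s}$. This vanishes unless $4\mid k$. If $4\mid k$, it is $4$ times an Euler product. Put $u=p^{-s}$ and $w=e^{ik\arg\varpi}$, where $\varpi$ is a prime above $p$, with $\varpi=2-i$ for $p=5$. The Euler factor is $(1+u)(1+wu)$ for $p=2$ and $1+u$ for $p\equiv3\bmod4$. For $p\equiv1\bmod4$ it is
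\begin{equation}\label{eq:euler}
(1+u)\Bigl(1+\frac{(w+w^2)u}{1-w^2u}+\frac{(w^{-1}+w^{-2})u}{1-w^{-2}u}+\one_{p=5}\frac{w^3u(1-u)}{1-w^2u}\Bigr).
\end{equation}
Divide by the Euler factor of $\zeta L_{2k}L_k$. The quotient is one of four fixed polynomials in $\Z[u,w^{\pm1}]$. It is $1$ modulo $u$, and it is $1$ modulo $u^2$ when $p\ne2,5$. Multiplying out gives
\begin{equation}\label{eq:Dk}
D_k(s)=4\zeta(s)L_{2k}(s)L_k(s)\sum_\nu g^{(\nu)}e^{ik\psi_\nu}n_\nu^{-s},
\end{equation}
with data independent of $k$ and with the stated convergence.

The sum of $e^{ik\arg(n_1^2n_2)}(n_0|n_1n_2|^2)^{-s}$ over $n\in\LL\cap\G$ is $16\zeta L_{2k}L_k$ if $4\mid k$, and is zero otherwise. So, for each positive integer $\ell$, the coefficient of $\ell^{-s}$ in \eqref{eq:Dk} says that two finite signed measures on the circle have the same Fourier coefficients. Evaluate them on $\{\theta:\ell F(\theta)\le X\}$ and sum over $\ell$.
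\end{proof}

Theorem \ref{thm:main} will follow from the next statement.

\begin{theorem}\label{thm:model}
There are quadratic polynomials $\Pi_\psi$ with uniformly bounded coefficients such that $\Delta(X)=M(X,\psi)-X\,\Pi_\psi(\log X)$ satisfies, uniformly in $\psi$ and for $0<\eps<1/4$,
\[
\text{\rm(a)}\quad\int_0^\infty\Delta(X)^2X^{-2-\eps}\dd X\ll1,
\qquad\qquad
\text{\rm(b)}\quad\Delta(X)\ll X^{5/8+\eps}\quad(X>0).
\]
\end{theorem}

All estimates below are uniform in $\psi$.

\subsection{The shape of the region}
The function $f=\log F$ is continuous. Write $Q_1,Q_2$ in terms of $\cos2\theta$ and $\sin2\theta$. We see that the circle is divided into finitely many closed \emph{arcs}, on each of which
\[
f=\tfrac1n\log|\kappa+c|+\text{const},\qquad c=\cos(2\theta+\text{const}),\qquad\kappa+c\ne0.
\]
Here $(n,\kappa)$ is $(2,\sqrt5/3)$ or $(3,4\sqrt5/9)$, so $0<\kappa<1$. For $a\in\{0,1,2\}$ put
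\[
k_a=\frac{2a^2f''}{4+a^2f'^2}.
\]

\begin{lemma}\label{lem:shape}
On each arc $f''<0$, the functions $1+k_2$ and $1+k_1+k_2$ have no zeros, and every zero of $1+k_1$ has order at most $2$.
\end{lemma}

\begin{proof}
Differentiating gives $f''=-4(1+\kappa c)/(n(\kappa+c)^2)<0$ and
\[
1+k_a=\frac{n^2(\kappa+c)^2+a^2(1-c^2)-2na^2(1+\kappa c)}{n^2(\kappa+c)^2+a^2(1-c^2)}.
\]
For $a=2$ the numerator is $4\kappa^2-8\kappa c-12$ if $n=2$, and $9\kappa^2-6\kappa c+5c^2-20$ if $n=3$. Both are negative, so $1+k_1+k_2<1+k_2<0$. For $a=1$ the numerator is quadratic in $c$. Its value at $c=\pm1$ is $n(1\pm\kappa)(n(1\pm\kappa)-2)$, which is nonzero because $\kappa$ is irrational. Hence $\mathrm{d}c/\mathrm{d}\theta\ne0$ at each zero.
\end{proof}

\section{Counting in mean square}\label{sec:ms}

\subsection{The height zeta function}
We need two standard mean values. For the second, compare Sarnak \cite{Sa}.

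\begin{lemma}\label{lem:moments}
For $K\ge2$, with $k$ running over $4\Z$,
\[
\sup_{|t|\le K}\sum_{|k|\le K}|L_k(\tfrac12+it)|^2\ll K^{1+\eps},
\qquad
\int_{-K}^K\sum_{|k|\le K}|L_k(\tfrac12+it)|^4\dd t\ll K^{2+\eps}.
\]
\end{lemma}

\begin{proof}
The analytic conductors are $O(K^2)$. Apply the approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} and separate its weights by Mellin inversion. It then suffices to prove the bounds for the polynomials
\[
\sum_{\beta\in\Z[i],\ |\beta|^2\asymp N}c_\beta\,e^{ik\arg\beta}|\beta|^{-2it},
\]
where $N\le K^{1+\eps}$ and the coefficients $c_\beta\ll N^{-1/2}$ do not depend on $k$ or $t$.

Using a majorant with compactly supported Fourier transform, the second moment over $k$ is $\ll K/N$ times the number of pairs with $|\arg(\beta/\beta')|\le1/K$. For such a pair, $\beta\overline{\beta'}$ is one of $O(N(1+N/K))$ nonzero Gaussian integers. The divisor bound gives the first estimate.

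The square of the polynomial is supported on $|\beta|\asymp N$, and its coefficients have $\ell^2$-norm $O(N^\eps)$. The corresponding points $(\log|\beta|,\arg\beta)$ are $\gg1/N$ apart. The two-dimensional large sieve bounds the fourth moment by $(K+N)^2N^\eps$.
\end{proof}

Let $\chi$ be a smooth function on the circle with $\chi^{(r)}\ll_rq^{-r}$ for all $r\ge0$, where $0<q\le1$. Suppose that $\chi'$ is supported on a set of measure $O(q)$. For $\Re s>1$, Fourier expansion gives
\begin{equation}\label{eq:Z}
Z_\chi(s):=\sum_{n\in\LL\cap\G}\frac{\chi(\theta(n))}{h(n)^s}=16\zeta(s)\sum_{k\in4\Z}b_k(s)e^{ik\psi}L_{2k}(s)L_k(s),
\end{equation}
where $b_k(s)=\frac1{2\pi}\int_0^{2\pi}\chi(\theta)e^{-sf(\theta)-ik\theta}\dd\theta$. For $\frac12\le\Re s\le2$ we have $b_k(s)\ll1$, and
\begin{equation}\label{eq:tail}
b_k(s)\ll(|s|+q^{-1})k^{-2}\qquad(|k|\ge C|s|),
\end{equation}
where $C$ is a large constant. To see this, integrate by parts twice on each arc. Since $f$ is continuous, the first boundary terms involve only the jumps of $(sf'+ik)^{-1}$, and these are $O(|s|/k^2)$.

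By Lemma \ref{lem:moments}, the right side of \eqref{eq:Z} converges absolutely on $\Re s=\frac12$. By the convexity bound it also does so on $|s-1|=\frac14$. In both cases it is polynomially bounded in $|s|$ and $q^{-1}$. Against a rapidly decaying test function we may therefore move contours term by term from $\Re s=2$ to $\Re s=\frac12$, crossing only the pole at $s=1$.

Write $Z=Z_1$, and define $\Pi_\psi$ by
\[
X\,\Pi_\psi(\log X)=\operatorname{Res}_{s=1}Z(s)X^s/s.
\]
The term $k=0$ has a triple pole, and the other terms have at most a simple pole. For $\chi=1$, the second derivative test and $f''<0$ give $b_k(\frac12+it)\ll(1+|t|)^{-1/2}$. With \eqref{eq:tail} and Lemma \ref{lem:moments}, this yields
\[
Z(\tfrac12+it)\ll|\zeta(\tfrac12+it)|\,(1+|t|)^{1/2+\eps}.
\]
The classical mean square of $\zeta$ now gives
\begin{equation}\label{eq:Zms}
\int_{-T}^T|Z(\tfrac12+it)|^2\dd t\ll T^{2+\eps}\qquad(T\ge1).
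\end{equation}

\subsection{Proof of Theorem \ref{thm:model}(a)}
Fix a smooth $\eta\ge0$ supported in $[-1,1]$ with integral $1$, and write $\tilde\eta(s)=\int\eta(u)e^{su}\dd u$. For $T_1\ge1$, Mellin inversion and a contour shift give
\begin{equation}\label{eq:smooth}
\Delta^*(X):=\int\Delta(Xe^{u/T_1})\eta(u)\dd u=\frac1{2\pi i}\int_{(1/2)}Z(s)X^s\,\tilde\eta(s/T_1)\frac{\dd s}s.
\end{equation}
Since $M$ is nondecreasing, for $X\ge2$ we have
\begin{equation}\label{eq:sandwich}
|\Delta(X)|\le|\Delta^*(Xe^{1/T_1})|+|\Delta^*(Xe^{-1/T_1})|+O\bigl(X(\log X)^2/T_1\bigr).
\end{equation}
Plancherel's theorem and \eqref{eq:Zms} give $\int_0^\infty\Delta^*(X)^2X^{-2}\dd X\ll T_1^\eps$. Taking $T_1=Y\ge2$, we obtain $\int_Y^{2Y}\Delta(X)^2X^{-2}\dd X\ll Y^\eps$. For $X\le2$ we trivially have $\Delta(X)\ll X(1+|\log X|)^2$. Summing dyadically proves (a). The trivial bound also proves (b) for bounded $X$. \qed

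\section{Counting lattice points near a moving subspace}\label{sec:geom}

\subsection{Setup}
For a lattice $\Lambda$ and a subspace $V$ of a Euclidean space, and for $\tau\ge1$, put
\[
\NN_\tau(\Lambda,V)=\#\{\lambda\in\Lambda:|\lambda|\le\tau,\ \dist(\lambda,V)\le1/\tau\}.
\]
We often use the following \emph{covering principle}. A set covered by $r$ translates of a symmetric convex body $\mathcal K$ contains $O(r\,\#(\Lambda\cap\mathcal K))$ points of $\Lambda$. To prove it, cover by translates of $\frac12\mathcal K$ and take differences. In particular, constant factors in the definition of $\NN_\tau$ change it only by a bounded factor.

Give $\A$ the pairing $\langle x,x'\rangle=\sum_j\Re(x_jx_j')$, for which $\LL$ is self-dual. Put $d=(1,2,2)$ and $a=(0,2,1)$. Fix an arc $I$. For $\theta\in I$ and $P\in\A$ define
\[
\gamma=d-if'(\theta)a,\qquad\omega(P)=2\Im P_1+\Im P_2,\qquad\QQ P=-\gamma P-if''(\theta)\omega(P)a.
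\]
Let $V_\theta\subset\A^2$ be the five-dimensional space of pairs $(P,R)=(P,\QQ P+\sigma\gamma)$ with $\sigma\in\R$ and $\langle\gamma,P\rangle=0$. In coordinates,
\begin{equation}\label{eq:V}
R_j=\gamma_j(\sigma-P_j)-ia_jf''\omega(P)\quad(j=0,1,2),\qquad\sum_j\Re(\gamma_jP_j)=0.
\end{equation}
For $y\in\G$ let $\Lambda_y=\{(u/y,my):u,m\in\LL\}$. This lattice is the direct sum of three \emph{blocks} $\Lambda_{y_j}$, with coordinates $(P_j,R_j)$. The linear algebra below depends continuously on $\theta$ in the compact arc $I$, so the implied constants are uniform in $\theta$.

\subsection{The main geometric lemma}

\begin{lemma}[Main geometric lemma]\label{lem:main}
Let $U\ge2$, and let $Y_0,Y_1,Y_2>0$ satisfy $Y_0Y_1^2Y_2^2\gg1$. Put
\[
\rho_j=\max(Y_j,Y_j^{-1}),\qquad\mu_j=\max(1,\rho_j/U),\qquad\NN(y)=\NN_U(\Lambda_y,V_{\theta(y)}).
\]
Let $\YY$ be the set of $y\in\G$ with $\theta(y)\in I$ and $|y_j|\asymp Y_j$ for all $j$. Then
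\[
\int_\YY\NN(y)^{1/2}\dx y\ll U^\eps\mu_0\mu_1\mu_2.
\]
\end{lemma}

The proof uses three auxiliary results. The first averages over a single block.

\begin{lemma}\label{lem:block}
Fix $j$, let $\tau\ge1$, and let $(P,R)$ be a point of size $O(\tau)$ in the space of the $j$-th block. Then
\begin{multline*}
\int_{|y_j|\asymp Y_j}\#\{\lambda\in\Lambda_{y_j}:|\lambda-(P,R)|\ll1/\tau\}\dx y_j\\
\ll\frac{\tau^\eps}{(1+\tau|P|+\tau|R|)^{d_j}}+\frac{\one_{|P|\ll1/\tau}}{(Y_j\tau)^{d_j}}+\Bigl(\frac{Y_j}\tau\Bigr)^{d_j}\one_{|R|\ll1/\tau}.
\end{multline*}
\end{lemma}

\begin{proof}
Put $r=1+\tau|P|+\tau|R|$. A given pair $(u,m)$ is counted for a set of $y_j$ of measure $O(r^{-d_j})$. Every pair that is counted has $um=PR+O(1)$, so by the divisor bound only $O(\tau^\eps)$ of them have $um\ne0$. The pair $(0,0)$ occurs only if $r\ll1$. Pairs with $u=0\ne m$ require $|P|\ll1/\tau$ and $0<|m|\ll r/(Y_j\tau)$, so there are $O((r/(Y_j\tau))^{d_j})$ of them. The case $m=0\ne u$ is symmetric.
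\end{proof}

The second measures how transverse $V_\theta$ is to the coordinate subspaces.

\begin{lemma}\label{lem:transverse}
Let $S\subset\{0,1,2\}$, $K_S=1+\sum_{j\in S}k_{a_j}$, and $\tau\ge1$. Consider the vectors of size $O(\tau)$ in $V_\theta$ with $R_j\ll1/\tau$ for $j\in S$ and $P_j\ll1/\tau$ for $j\notin S$. They can be covered by $O(\tau^2)$ balls of radius $1/\tau$. If $S\ne\emptyset$, they can also be covered by $O(|K_S(\theta)|^{-1})$ such balls.
\end{lemma}

\begin{proof}
Work up to errors $O(1/\tau)$. By \eqref{eq:V}, $P_j=\sigma-ia_jf''\omega/\gamma_j$ for $j\in S$, and $P_j=0$ otherwise. So the vector is determined by $(\sigma,\omega)$. If $S=\emptyset$, then $\omega=0$. If $S\ne\emptyset$, the last equation of \eqref{eq:V} gives $\sigma\sum_{j\in S}d_j=0$, so $\sigma=0$. The equation $\omega=\sum a_j\Im P_j$ then becomes $K_S\,\omega=0$.
\end{proof}

The third is a variant, for a curved orbit, of the mean value estimate of \cite{BGHM}. We prove it by the method of \cite[Section 5]{EMM}.

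\begin{lemma}\label{lem:nondiv}
Let $W\subset\R^8$ have dimension $4$, and let $D$ be a linear map with $W\oplus DW=\R^8$. For every lattice $\Lambda$ and all $1\le\tau_0\le U$,
\[
\int_0^1\NN_U(e^{sD}\Lambda,W)^{1/2}\dd s\ll U^\eps\int_{-1}^1\NN_{\tau_0}(e^{sD}\Lambda,W)^{1/2}\dd s.
\]
The constant is independent of $\Lambda$ and is uniform on compact sets of such pairs $(W,D)$.
\end{lemma}

\begin{proof}
Identify $(w,w')\in W^2$ with $w+Dw'$, and use the norm of $W^2$. The group $\mathrm{SL}_2(\R)$ acts on $W^2$ as four copies of the standard representation. Let
\[
\mathsf a_\tau(w,w')=(w/\tau,\tau w'),\qquad\mathsf n_z(w,w')=(w,w'+zw).
\]
Let $L\ge2$ be a constant to be chosen.

\emph{Step 1: single vectors.} We claim that there is an absolute constant $C_0$ such that
\begin{equation}\label{eq:contract}
\int_0^1|\mathsf a_L\mathsf n_z\xi|^{-1/2}\dd z\le C_0|\xi|^{-1/2}
\end{equation}
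for every nonzero $\xi$ in every exterior power of $\R^8$. These exterior powers have weights at most $4$. Projecting to a suitable irreducible summand, we may assume that $\xi\in\operatorname{Sym}^r\R^2$ with $r\le4$. The case $r=0$ is trivial. Otherwise $\xi$ is a product of $r$ vectors of $\C^2$, and the norm of such a product is comparable to the product of the norms. By H\"older's inequality it suffices to show, for unit vectors $v\in\C^2$, that
\[
\int_0^1\frac{\dd z}{L^{-2}|v_1|^2+L^2|v_2+zv_1|^2}\ll1.
\]
The integrand is bounded if $|v_1|\le1/10$. Otherwise the integral is at most $\pi/|v_1|^2$.

\emph{Step 2: lattices.} Choose $\delta=\delta(L)<1$ so that $|\mathsf a_L\mathsf n_z\xi|\ge\delta|\xi|$ for all such $\xi$ and all $z\in[0,1]$. For a primitive subgroup $\Gamma\subset\Lambda$ of rank $i$, let $\cov\Gamma$ be its covolume in its span, with $\cov\{0\}=1$. Put
\[
\alpha(\Gamma)=\delta^{i(8-i)}/\cov\Gamma,\qquad\alpha^*(\Lambda)=\max_\Gamma\alpha(\Gamma).
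\]
By Minkowski's second theorem, $\NN_\tau(\Lambda,W)\asymp_L\alpha^*(\mathsf a_\tau\Lambda)$.

Let $\Gamma_i$ maximize $\alpha$ in rank $i$. Let $\Gamma\ne\Gamma_i$ also have rank $i$, so that $\Gamma\cap\Gamma_i$ has rank $i-l$ with $l\ge1$. We have
\[
(\cov\Gamma)^2\ge\cov\Gamma\cdot\cov\Gamma_i\ge\cov(\Gamma\cap\Gamma_i)\cov(\Gamma+\Gamma_i),
\]
the last step being the standard submodularity of covolumes \cite[Section 5]{EMM}. It follows that $\alpha(\Gamma)\le\delta^{l^2}\alpha^*(\Lambda)$, and so $\alpha(\mathsf a_L\mathsf n_z\Gamma)\le\alpha^*(\Lambda)$. Applying \eqref{eq:contract} to the nine groups $\Gamma_i$ gives
\[
\int_0^1\alpha^*(\mathsf a_L\mathsf n_z\Lambda)^{1/2}\dd z\le(1+9C_0)\,\alpha^*(\Lambda)^{1/2}.
\]

\emph{Step 3: iteration.} Put $\Phi(\tau,s)=\alpha^*(\mathsf a_\tau e^{sD}\Lambda)^{1/2}$. Since $D(w,0)=(0,w)$, we have $\mathsf a_\tau e^{zD/\tau^2}\mathsf a_\tau^{-1}=\mathsf n_z+O(\tau^{-2})$. So once $\tau$ is large in terms of $L$,
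\[
\mathsf a_{L\tau}e^{(s+z/\tau^2)D}=\mathsf b\,\mathsf a_L\mathsf n_z\,\mathsf a_\tau e^{sD}\qquad\text{with }\|\mathsf b^{\pm1}\|\le2.
\]
Thus $\int_0^1\Phi(L\tau,s+z/\tau^2)\dd z\le C_1\Phi(\tau,s)$, where $C_1$ is absolute. Integrating in $s$, we get for $s_0\le0$
\[
\int_{s_0}^1\Phi(L\tau,s)\dd s\le C_1\int_{s_0-\tau^{-2}}^1\Phi(\tau,s)\dd s.
\]
Choose $L$ with $C_1\le L^\eps$. Changing $\tau_0$ and $U$ by bounded factors, we may assume that $\tau_0$ is large and that $U/\tau_0$ is a power of $L$. Now iterate. The shifts $\tau^{-2}$ add up to less than $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
We first integrate over the set where $\theta(y)$ has a fixed value $\theta$. Put $\Lambda'=\Lambda_{y_1}\oplus\Lambda_{y_2}$.

\emph{Step 1: the real block.} By \eqref{eq:V}, $V_\theta$ projects injectively to the sum $\C^4$ of the two complex blocks. Call the image $V'$. Then $P_0$ and $R_0$ are nonzero linear forms on $V'$, and we extend them to $\C^4$ by orthogonal projection. Put
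\[
V^-=V'\cap\ker P_0,\qquad V^+=V'\cap\ker R_0,\qquad\NN^\pm=\NN_U(\Lambda',V^\pm).
\]
Let $(\lambda_0,\lambda')$ be counted by $\NN(y)$. Then $|\lambda'|\le U$, $\dist(\lambda',V')\le1/U$, and
\[
\lambda_0=(P_0(\lambda'),R_0(\lambda'))+O(1/U).
\]
By the covering principle, for $r\ge1$ there are $O(r\NN^-)$ such $\lambda'$ with $|P_0(\lambda')|\le r/U$, and $O(r\NN^+)$ with $|R_0(\lambda')|\le r/U$. Lemma \ref{lem:block} and a dyadic sum give
\begin{equation}\label{eq:step1}
\int\NN(y)\dx y_0\ll U^\eps\NN^++\frac{\NN^-}{Y_0U}+\frac{Y_0\NN^+}U\ll U^\eps\mu_0\Bigl(\NN^++\frac{\NN^-}{1+Y_0}\Bigr).
\end{equation}

\emph{Step 2: an initial scale.} Let $W$ be $V^+$ or $V^-$. Thus $P_0=\sigma$ or $P_0=0$ in \eqref{eq:V}. We claim that $W$ is the graph of an isomorphism between the two complex blocks. Let $\{j,l\}=\{1,2\}$ and suppose that $P_j=R_j=0$. Then $\gamma_j\sigma=ia_jf''\omega$. The real part gives $\sigma=0$, and then $\omega=0$ because $f''\ne0$. Hence $P_0=0$, $\Im P_l=0$ and $\Re(\gamma_lP_l)=0$. So $P_l=0$ and $R_l=0$, which proves the claim.

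Now label the indices so that $\rho_j\ge\rho_l$, and put $\tau_0=\min(U,\rho_j)$. One coordinate of the $j$-th block runs over a lattice of mesh $\asymp\rho_j$. It is $P_j$ if $Y_j\le1$ and $R_j$ otherwise. The other coordinate has mesh $\asymp1/\rho_j$. Shrink the body defining $\NN_{\tau_0}$ by a constant factor, so that the coarse coordinate must vanish. Then $\lambda_l$ lies within $O(1/\tau_0)$ of the real plane $W'$ that corresponds, under the isomorphism, to the vanishing of this coordinate. Each $\lambda_l$ determines $\lambda_j$ up to $O(1/\tau_0)$, which leaves $O((\rho_j/\tau_0)^2)$ choices. Thus
\[
\NN_{\tau_0}(\Lambda',W)\ll\mu_j^2\,\NN_{\tau_0}(\Lambda_{y_l},W').
\]
The plane $W'$ depends on $y$ only through $\theta$. With $\theta$ fixed, $y_l$ is still distributed by Haar measure on its annulus. Apply Lemma \ref{lem:block} at the points of size $O(\tau_0)$ of a grid of mesh $1/\tau_0$ in $W'$. This gives
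\[
\int\NN_{\tau_0}(\Lambda_{y_l},W')\dx y_l\ll U^\eps+(Y_l\tau_0)^{-2}\nu_P+(Y_l/\tau_0)^2\nu_R,
\]
where $\nu_P$ and $\nu_R$ count the grid points with $P_l\ll1/\tau_0$ and with $R_l\ll1/\tau_0$, respectively. The coefficients of $\nu_P$ and $\nu_R$ are at most $\mu_l^2$.

Lift these grid points to $V_\theta$. They then have one small coordinate in each block, so Lemma \ref{lem:transverse} bounds $\nu_P$ and $\nu_R$. When $S\ne\emptyset$ the bound is $O(\Theta(\theta))$, where
\[
\Theta(\theta)=1+\max_S\min\bigl(U^2,|K_S(\theta)|^{-1}\bigr).
\]
The case $S=\emptyset$ occurs only for $\nu_P$, and only when $W=V^-$ and $Y_j\le1$. It contributes $\ll Y_l^{-2}\le(Y_1Y_2)^{-2}\ll Y_0$. So, integrating over $(y_1,y_2)$ with $\theta$ fixed,
\begin{equation}\label{eq:step2}
\int\Bigl(\NN_{\tau_0}(\Lambda',V^+)+\frac{\NN_{\tau_0}(\Lambda',V^-)}{1+Y_0}\Bigr)\ll U^\eps\mu_1^2\mu_2^2\,\Theta(\theta).
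\end{equation}

\emph{Step 3: from $\tau_0$ to $U$.} Replacing $y_1$ by $e^sy_1$, with $s$ real, preserves $\theta$. It replaces $\Lambda'$ by $e^{sD}\Lambda'$, where
\[
D(P_1,R_1,P_2,R_2)=(-P_1,R_1,0,0).
\]
Since $W$ is a graph, $DW$ is the whole first complex block and $W\oplus DW=\C^4$. Apply Lemma \ref{lem:nondiv} along these orbits, and then Cauchy's inequality and \eqref{eq:step2} on slightly larger annuli. We obtain
\[
\int\Bigl(\NN^++\frac{\NN^-}{1+Y_0}\Bigr)^{1/2}\ll U^\eps\mu_1\mu_2\,\Theta(\theta)^{1/2}.
\]
Combine this with \eqref{eq:step1}, using Cauchy's inequality in $y_0$. Finally, Lemma \ref{lem:shape} gives $\int_I\Theta(\theta)^{1/2}\dd\theta\ll\log U$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The high frequencies}
Let $v$ be a smooth function supported in $[1,4]$ with $v^{(r)}\ll_r1$ for all $r\ge0$. Put
\[
J_\chi=\frac1T\int Z_\chi(\tfrac12+it)X^{1/2+it}v(t/T)\dd t.
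\]

\begin{proposition}\label{prop:high}
If $X$ is large and $X^{1/4}\le T\le X^{2/5}$, then $J_1\ll X^{1/2}T^{1/3+\eps}$.
\end{proposition}

\begin{proof}
Put $q=T^{-1/3}$ and $U=T^{1/6}$. Take a smooth partition of unity $1=\chi_0+\sum_I\chi_I$ at scale $q$. Here $\chi_0$ is supported within $2q$ of the endpoints of the arcs, and $\chi_I$ is supported in $I$ at distance at least $q$ from its endpoints.

\emph{Step 1: the corners.} For $\chi=\chi_0$, Parseval's identity gives $\sum_k|b_k|^2\ll q$. For $t\asymp T$, \eqref{eq:tail} and Lemma \ref{lem:moments} therefore give
\[
Z_{\chi_0}(\tfrac12+it)\ll|\zeta(\tfrac12+it)|\Bigl(T^\eps+q^{1/2}\Bigl(\sum_{|k|\ll T}|L_k(\tfrac12+it)|^4\Bigr)^{1/2}\Bigr).
\]
By Cauchy's inequality and the fourth moment, $J_{\chi_0}\ll X^{1/2}(qT)^{1/2}T^\eps=X^{1/2}T^{1/3+\eps}$.

\emph{Step 2: caps.} From now on $\chi=\chi_I$. Let $\phi=\log(h/X)$. Fix a real smooth function $\varrho_0$ of compact support that equals $1$ near $0$. Put
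\[
\Psi(u)=\frac1T\int v(t/T)e^{-itu}\dd t,\qquad g(u)=\varrho_0(u/q^2)\Psi(u),\qquad\tilde g(z)=\int g(u)e^{zu}\dd u.
\]
Mellin inversion gives
\[
\sum_n\chi(\theta(n))e^{-\phi(n)/2}g(\phi(n))=\frac1{2\pi i}\int_{(2)}Z_\chi(s)X^s\,\tilde g(s-\tfrac12)\dd s.
\]
Since $Tq^2=T^{1/3}$, for every $A>0$ we have $\tilde g(z)\ll_AT^{-A}$ when $|z|\le1$, and
\[
\tilde g(it)=2\pi T^{-1}v(t/T)+O_A\bigl(T^{-A}(1+|t|)^{-A}\bigr).
\]
Moving to $\Re s=\frac12$ shows that the sum is $J_\chi+O(1)$. Open $\Psi$, take absolute values inside its integral, and rescale $t$. Then
\[
J_\chi\ll1+\int_{t\asymp T}\Bigl|\sum_nw(n)\e(t\phi(n))\Bigr|\dx t,\qquad w=\chi(\theta)\,e^{-\phi/2}\varrho_0(\phi/q^2).
\]

Let $\varrho\ge0$ be a nonzero smooth function supported in a small fixed ball about $0$ in $\C^2$. Given $(x_1,x_2)$, determine $x_0$ by $\phi(x)=0$. Write $n=x(1+p)$ with $p\in\A$, and put
\[
\Sigma(x,t)=\sum_nw(n)\,\varrho(p_1/q,p_2/q)\,\e(t\phi(n)).
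\]
The integral of $\varrho(p_1/q,p_2/q)$ against $\mathrm{d}^\times x_1\dx x_2$ is independent of $n$ and is $\asymp q^4$. Hence
\begin{equation}\label{eq:caps}
J_\chi\ll1+q^{-4}\int_{t\asymp T}\iint|\Sigma(x,t)|\dx x_1\dx x_2\dx t.
\end{equation}
Only points with $\theta(x)\in I$ and all $|x_j|\gg1$ contribute. They lie in $O((\log X)^2)$ dyadic ranges $|x_j|\asymp T^{1/2}Y_j$. We fix one such range. Note that $Y_0Y_1^2Y_2^2\asymp XT^{-5/2}\ge1$.

Substitute $y=x/\sqrt t$, so that $\theta(y)=\theta(x)$ and $t=(X/h(y))^{2/5}$. In logarithmic polar coordinates the Jacobian is a nonzero constant. The range of integration is mapped into a set $\YY$ as in Lemma \ref{lem:main}.

\emph{Step 3: one cap.} We claim that
\begin{equation}\label{eq:weyl}
|\Sigma(x,t)|^2\ll Xq^6\,\NN(y).
\end{equation}
With $\gamma$ and $\QQ$ evaluated at $\theta(x)$, Taylor expansion gives
\[
\phi(x(1+p))=\langle\gamma,p\rangle+\tfrac12\langle\QQ p,p\rangle+O(|p|^3).
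\]
Let $\BB=\{p:|p|\le q,\ |\langle\gamma,p\rangle|\le q^2\}$, which has volume $\asymp q^6$. Since $tq^3\asymp1$, we can absorb the cubic remainder into the weight and write
\[
\Sigma(x,t)=\sum_{p\in x^{-1}\LL-1}\Omega(p)\,\e\bigl(t\langle\gamma,p\rangle+\tfrac t2\langle\QQ p,p\rangle\bigr).
\]
Here $\Omega$ is supported in $O(1)\BB$. All its derivatives are bounded in linear coordinates that make $\BB$ comparable to the unit ball.

Expand $|\Sigma|^2$, and write the difference of the two variables as $u/x$ with $u\in\LL$. For fixed $u$ the phase is linear in the remaining variable. The lattice $x^{-1}\LL$ has covolume $\asymp1/X$ and dual $x\LL$, so Poisson summation gives
\[
|\Sigma(x,t)|^2\ll Xq^6\sum_{\substack{u\in\LL\\u/x\in O(1)\BB}}\ \sum_{m\in\LL}\bigl(1+\|mx-t\QQ(u/x)\|_*\bigr)^{-20},
\]
where $\|\xi\|_*=\sup_{p\in\BB}|\langle\xi,p\rangle|$. If $\|\xi\|_*\le1$, then $\xi=\sigma'\gamma+O(q^{-1})$ for some real $\sigma'\ll q^{-2}$. Put $(P,R)=(u/y,my)$. For $r\ge1$, the terms with $\|mx-t\QQ(u/x)\|_*\le r$ satisfy
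\[
P\ll U,\qquad\langle\gamma,P\rangle\ll1/U,\qquad R=\QQ P+\sigma\gamma+O(r/U),\qquad\sigma\ll rU.
\]
By the covering principle there are $O(r^{10}\NN(y))$ of them. A dyadic sum over $r$ proves \eqref{eq:weyl}.

\emph{Step 4: negligible caps.} Let $\|\cdot\|$ be the distance to $\Z$ or to $\Z[i]$, as appropriate. We claim that $\Sigma(x,t)\ll X^{-10}$ unless, for every $j$,
\begin{equation}\label{eq:support}
\|x_j\|\ll UY_j\qquad\text{and}\qquad\|t\gamma_j/x_j\|\le T^\eps U/Y_j.
\end{equation}
If the first condition fails, the sum is empty, because $q|x_j|\asymp UY_j$. If the second fails, apply Poisson summation in $n_j$ alone. Each $p_j$-derivative of $\Omega(p)\e(\frac t2\langle\QQ p,p\rangle)$ costs $O(q^{-2})$, while every frequency satisfies $|t\gamma_j-m_jx_j|\gg T^\eps q^{-2}$. Repeated integration by parts proves the claim.

Let $\YY'\subset\YY$ be the set where \eqref{eq:support} holds. We show that
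\begin{equation}\label{eq:restrict}
\int_{\YY'}\NN(y)^{1/2}\dx y\ll\frac{T^\eps}{\mu_0\mu_1\mu_2}\int_\YY\NN(y)^{1/2}\dx y.
\end{equation}
Let $\mathcal J$ be the set of $j$ for which $\mu_j$ exceeds a large constant. Fix the arguments of $y_1,y_2$, and fix $|y_j|$ for $j\notin\mathcal J$. We vary only $\ell_j=\log|y_j|$ for $j\in\mathcal J$.

First, $\NN(y)$ changes by at most a bounded factor. Indeed, $V_\theta$ stays fixed. In a block $j\in\mathcal J$, the coarse coordinate of every counted point is zero, and the other coordinate runs over a lattice of mesh $\asymp1/\rho_j\ll1/U$. Rounding from one such lattice to another is $O(1)$-to-one and moves points by $O(1/U)$. The covering principle gives the assertion.

Second, the $(\ell_j)_{j\in\mathcal J}$ with $y\in\YY'$ form a set of measure $O(T^\eps/(\mu_0\mu_1\mu_2))$. To see this, for $j\in\mathcal J$ put
\[
(\xi_j,s_j)=(x_j,1)\quad\text{if }Y_j<1,\qquad(\xi_j,s_j)=(t\gamma_j/x_j,-1)\quad\text{if }Y_j>1.
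\]
Each $\xi_j$ moves on a fixed ray, and
\[
\log|\xi_j|=s_j\ell_j-\tfrac15\sum_{i\in\mathcal J}d_i\ell_i+\text{const}.
\]
This affine map has determinant $\pm(1-\frac15\sum_{j\in\mathcal J}s_jd_j)$. It could vanish only if $Y_j<1/U$ for all three $j$, which is excluded by $Y_0Y_1^2Y_2^2\gg1$. So we may use the $\log|\xi_j|$ as coordinates.

Condition \eqref{eq:support} puts $\xi_j$ within $\delta_j\ll T^\eps/\mu_j$ of a lattice point, where $\delta_j/|\xi_j|\ll qT^\eps$. In particular, that lattice point is nonzero. We may assume that $\delta_j\le1$. On a segment $|\xi_j|\asymp\Xi$ of the ray there are then $O(\Xi)$ relevant lattice points, and each accounts for logarithmic measure $O(\delta_j/\Xi)$. This proves the measure bound, and hence \eqref{eq:restrict}.

Now combine \eqref{eq:caps}, \eqref{eq:weyl}, \eqref{eq:restrict} and Lemma \ref{lem:main}. The factors $\mu_j$ cancel, and
\[
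J_\chi\ll q^{-4}(Xq^6)^{1/2}T^\eps=X^{1/2}T^{1/3+\eps}.\qedhere
\]
\end{proof}

\subsection{The error terms}

\begin{proof}[Proof of Theorem \ref{thm:model}(b)]
Take $T_1\asymp X^{3/8}$ in \eqref{eq:smooth}, and insert a smooth dyadic partition of unity in $t=\Im s$. By \eqref{eq:Zms} and Cauchy's inequality, the range $|t|\ll X^{1/4}$ contributes $O(X^{5/8+\eps})$. The range $|t|\ge T_1X^\eps$ is negligible by the decay of $\tilde\eta$. Every other piece has the form $J_1$, up to complex conjugation, with $X^{1/4}\le T\le T_1X^\eps$. Proposition \ref{prop:high} bounds it by
\[
X^{1/2+\eps}T_1^{1/3}\ll X^{5/8+\eps}.
\]
The last term of \eqref{eq:sandwich} is also $O(X^{5/8+\eps})$.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{thm:main}]
Insert Theorem \ref{thm:model} into Lemma \ref{lem:sieve}. The main terms converge absolutely to $X$ times a quadratic polynomial in $\log X$. By (b), the remainder is
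\[
\ll\sum_\nu|g^{(\nu)}|(X/n_\nu)^{5/8+\eps}\ll X^{5/8+\eps}.
\]
By (a) and Minkowski's inequality, its norm in $L^2(X^{-2-\eps}\dd X)$ is
\[
\ll\sum_\nu|g^{(\nu)}|\,n_\nu^{-(1+\eps)/2}<\infty.
\]
Apply Lemma \ref{lem:param} and put $X=H^{1/6}$. We obtain $\Delta_5(H)\ll H^{5/48+\eps}$ and
\[
\int_2^\infty\Delta_5(H)^2H^{-7/6-\eps}\dd H<\infty,
\]
which implies the mean square bound.
\end{proof}

\subsection{The leading constant}\label{sec:constant}
Only $k=0$ contributes to the triple pole in \eqref{eq:Z}. By \eqref{eq:Dk}, and since $\log X=\frac16\log H$,
\[
C_5=\frac1{72}\Bigl(\frac1{2\pi}\int_0^{2\pi}\frac{\dd\theta}{F(\theta)}\Bigr)\lim_{s\to1}(s-1)^3D_0(s).
\]
The Euler factors in the proof of Lemma \ref{lem:sieve} give
\[
D_0(s)=\frac{\zeta(s)}{\zeta(2s)}\,(1+2^{-s})\Bigl(1+\frac{5^{-s}(1-5^{-s})}{1+3\cdot5^{-s}}\Bigr)\cdot4\prod_{p\equiv1\bmod4}\frac{1+3p^{-s}}{1-p^{-s}}.
\]
Compare the last product with the square of
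\[
\prod_{p\equiv1\bmod4}\frac{1+p^{-s}}{1-p^{-s}}=\frac{L_0(s)}{(1+2^{-s})\zeta(2s)}\sim\frac1{\pi(s-1)}.
\]
The limit is therefore $\frac6{\pi^2}\cdot\frac32\cdot\frac{11}{10}\cdot\frac{\pi^2g_1}{12}=\frac{33}{40}g_1$. This proves \eqref{eq:C5} and completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
In \cite{AHPP} the constant is expressed through $V_5=\frac12\int_0^{2\pi}\omega_5^{1/2}\approx0.0971154$, where $\omega_5$ is the radius function of their region. After a substitution $\theta\mapsto\pm2\theta+\text{const}$, their function $\omega_5^{-1/2}$ becomes $10F$. So \eqref{eq:C5} reads
\[
C_5=\frac{11}{96\pi}V_5g_1,
\]
whereas the value stated there is $\frac{41}{1536\pi}V_5g_1$.

Their classification of twist minimality defects gives an independent check. Weighting each of their twist minimal triples by its defect introduces a factor $\frac32$ at the prime $2$. It changes the local factor at $5$ from $2$ to $1+\frac12+2+\frac{15}2=11$. The signed square free twists contribute $2/\zeta(2)$. This gives
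\[
\frac1{72}\cdot\frac2{\zeta(2)}\cdot\frac32\cdot\frac{11}2\cdot\frac{\pi^2g_1}{12}\cdot\frac{V_5}\pi=\frac{11}{96\pi}V_5g_1,
\]
in agreement with \eqref{eq:C5}.
\end{remark}

\end{document}
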